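# Geometric Resonances in Bose-Einstein Condensates Beyond the Variational Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the geometric resonances of a trapped Bose-Einstein condensate from the three-dimensional Gross-Pitaevskii (GP) equation itself, with no trial wave function. For weak two- and three-body interactions $p$ and $k$, the lowest even axially symmetric mode has exactly three second-harmonic resonances in any fixed, sufficiently wide range of aspect ratios $\lambda$. The Gaussian variational theory [Al-Jibbouri H *et al* 2013 *J. Phys. B* **46** 065303] misses one of them, which occurs in a nearly spherical trap. It also gives the wrong order for the prolate resonance. There, Kohn's theorem cancels the coupling of order $p$. The remaining coupling is proportional to $k-Cp^2$, with $C\approx0.1468$ found in closed form, so a repulsive three-body interaction can switch it off. Without perturbation theory, we show that the spherical trap and every trap with $\lambda<1/2$ meet the resonance condition at some interaction strength. Finally, we prove an error bound for the GP dynamics that is uniform across a resonance and replaces the poles of the frequency shift by a bounded function.

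PACS numbers: 03.75.Kk, 67.85.De

## 1. Introduction

Collective oscillations are among the most accurately measured properties of Bose-Einstein condensates (BECs). Their nonlinearity is strongest when the trap geometry makes one frequency twice another. Such geometric resonances were predicted in the Thomas-Fermi (TF) limit at $\lambda\approx0.683$ and $\lambda\approx1.952$ [1], and the second has been observed [2].

The resulting energy exchange has been modelled by the two-mode equations of optical second-harmonic generation [3–5], with couplings obtained numerically or hydrodynamically. Numerical work on a strongly interacting oblate condensate showed that hybridisation with a surface mode changes the conversion rate and can produce a dark state [6].

Away from the TF limit, analytical studies have relied on a Gaussian ansatz [7–9]. Al-Jibbouri, Vidanović, Balaž and Pelster [8] used it to treat two- and three-body interactions together. They found two resonances of the quadrupole mode and none of the breathing mode, and their perturbative shifts and amplitudes diverge at resonance. However, for weak interactions these resonances lie where the breathing mode is degenerate with a mode that the ansatz omits. The ansatz is therefore uncontrolled there, however weak the interaction.

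In this paper we remove the ansatz. To our knowledge, the classification at weak coupling, the nearly spherical resonance, the selection rule and residual coupling in the prolate trap, and the non-perturbative existence result are all new.

Section 2 sets up the mode expansion. In section 3 we locate the resonances, and in section 4 we calculate their couplings and compare them with reference [8]. Section 5 treats the dynamics and the frequency shifts, and section 6 concludes. All decimals are evaluations of the displayed formulas.

## 2. Bogoliubov Approach

In radial oscillator units, the GP equation for a wave function of unit norm is

$$
i\partial_t\psi=\left[-\tfrac12\Delta+V+g_2|\psi|^2+g_3|\psi|^4\right]\psi,\qquad V=\tfrac12(\rho^2+\lambda^2z^2). \tag{1}
$$

The parameters of reference [8] are defined by $g_2=(2\pi)^{3/2}p$ and $g_3=9\sqrt3\pi^3k/4$. The ratio $k/p^2$ does not depend on the atom number. By *weak interactions* we therefore mean

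$$
\Lambda^{-1}\le\lambda\le\Lambda,\qquad |k|\le\Lambda p^2,\qquad 0<|p|<p_0(\Lambda), \tag{2}
$$

where $\Lambda>2$ is arbitrary and $p_0$ is sufficiently small. Unless stated otherwise, functions are axially symmetric and even in $z$.

Let $\varphi$ be the stationary state that continues the oscillator ground state $\varphi_0$, with chemical potential $\mu$. We write

$$
\psi=e^{i\theta}\left(\sqrt{1-\|\chi\|_2^2}\,\varphi+\chi\right),\qquad \chi\perp\varphi. \tag{3}
$$

The phase $\theta$ adds only a total derivative to the Lagrangian. Hence $i\dot\chi=\partial\mathcal H/\partial\bar\chi$ holds exactly, where $\mathcal H(\chi)$ is the GP energy. Its quadratic and cubic parts are

$$
\begin{aligned}
\mathcal H_2&=(\mathrm{Re}\,\chi,L_+\mathrm{Re}\,\chi)+(\mathrm{Im}\,\chi,L_-\mathrm{Im}\,\chi),\\
\mathcal H_3&=2\,\mathrm{Re}\!\int\!\left[(g_2\varphi+3g_3\varphi^3)\chi^2\bar\chi+\tfrac13g_3\varphi^3\chi^3-\|\chi\|_2^2(g_2\varphi^3+2g_3\varphi^5)\chi\right],
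\end{aligned} \tag{4}
$$

with $L_-=-\frac12\Delta+V+g_2\varphi^2+g_3\varphi^4-\mu$ and $L_+=L_-+2g_2\varphi^2+4g_3\varphi^4$.

For weak or repulsive interactions, $\mathcal H_2$ is positive definite. The expansion $\chi=\sum_j(\alpha_ju_j+\bar\alpha_jv_j)$ in real Bogoliubov modes gives $\mathcal H_2=\sum_j\omega_j|\alpha_j|^2$, with $0<\omega_1\le\omega_2\le\dots$. A geometric resonance of mode $i$ is a zero of a detuning $\delta=\omega_j-2\omega_i$. Its coupling $\kappa$ is the coefficient of $\alpha_i^2\bar\alpha_j$ in $\mathcal H_3$.

The oscillator Hamiltonian $H_0$, with the zero-point energy removed, has eigenvalues $2m+\lambda n$ and eigenfunctions

$$
e_{mn}=L_m(\rho^2)\,h_n\,\varphi_0,\qquad h_n=(-1)^{\lfloor n/2\rfloor}\,\mathrm{He}_n(\sqrt{2\lambda}\,z)/\sqrt{n!}.
$$

Here $L_m$ and $\mathrm{He}_n$ are Laguerre and Hermite polynomials. The small parameters are

$$
a=g_2\!\int\!\varphi_0^4=p\sqrt\lambda,\qquad b=g_3\!\int\!\varphi_0^6=\tfrac34k\lambda .
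$$

After rescaling $z$, the state $\varphi$ is analytic in $(\lambda,a,b)$ by the implicit function theorem, and the interaction is a bounded perturbation of the linearised equation. Analytic perturbation theory [10] then reduces each isolated cluster of levels to a real symmetric matrix $M$, analytic in $(\lambda,a,b)$. Up to terms of second order in $(a,b)$, and locally uniformly in $\lambda$,

$$
M=H_0+2g_2\varphi_0^2+3g_3\varphi_0^4-a-b,\qquad
\kappa=\int(g_2\varphi_0+3g_3\varphi_0^3)\,\hat u_i^2\hat u_j . \tag{5}
$$

The first expression is projected on the cluster, and the $\hat u$ are normalised eigenvectors of $M$. By their orthogonality, the last term of (4) does not contribute at this order.

Let $\langle\cdot\rangle$ be the normalised average with weight $\varphi_0^4$. Under it, $\rho^2$ is exponential with mean $1/2$, and $\sqrt{2\lambda}z$ is an independent Gaussian with variance $1/2$. For even $n+n'$, the generating functions of the polynomials give

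$$
R_{mm'}=\langle L_mL_{m'}\rangle=\frac1{2^{m+m'}}\binom{m+m'}m,\qquad
I_{nn'}=\langle h_nh_{n'}\rangle=\frac{(n+n'-1)!!}{2^{(n+n')/2}\sqrt{n!\,n'!}}, \tag{6}
$$

$$
\langle L_1^3\rangle=\langle L_1^2L_2\rangle=\tfrac14,\qquad \langle h_2^3\rangle=-\tfrac{\sqrt2}{32},\qquad \langle h_2^2h_4\rangle=\tfrac{3\sqrt6}{128}. \tag{7}
$$

## 3. Resonance Diagram

### 3.1. Weak interactions

The lowest frequency of the ideal gas is $\omega^{(0)}=2\min(1,\lambda)$. Twice this value is always the energy of a level, namely $e_{04}$ or $e_{20}$. That level is non-degenerate unless $\lambda\in\{1/2,1,2\}$. Away from these three points, (5) and (6) give

$$
\delta=\tfrac3{64}a+O(p^2)\quad(\lambda<1),\qquad \delta=-\tfrac14a+O(p^2)\quad(\lambda>1), \tag{8}
$$

so there is no resonance.

Near $\lambda_0\in\{1/2,1,2\}$ we put $\lambda=\lambda_0+ax/2$ and $\omega_i=\omega^{(0)}(\lambda_0)-ay+O(p^2)$. Up to $O(p^2)$, the frequencies near the harmonic $\ell\omega_i$ are the eigenvalues of $\ell\omega_i+aN_\ell$, where

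$$
(N_\ell)_{mn,m'n'}=2R_{mm'}I_{nn'}+\left(\tfrac12nx+\ell y-1\right)\delta_{mm'}\delta_{nn'}. \tag{9}
$$

The indices run over even $n$ with $2m+\lambda_0n=\ell\omega^{(0)}$. The equation $\det N_1=0$ fixes $y$, and $\det N_2=0$ is the resonance condition.

For $\lambda_0=1/2$ we have $y=1/4-x$. In the basis $(e_{10},e_{04})$,

$$
N_2=\begin{pmatrix}\frac12-2x&\frac{\sqrt6}{16}\\ \frac{\sqrt6}{16}&\frac3{64}\end{pmatrix},\qquad \det N_2=-\frac{3x}{32}. \tag{10}
$$

For $\lambda_0=2$ we have $y=0$. In the basis $(e_{20},e_{02})$,

$$
N_2=\begin{pmatrix}-\frac14&\frac{\sqrt2}8\\ \frac{\sqrt2}8&x-\frac14\end{pmatrix},\qquad \det N_2=\frac{1-8x}{32}. \tag{11}
$$

For $\lambda_0=1$ the first cluster is two-dimensional, and $\det N_1=0$ gives

$$
x=\frac14-y+\frac1{8y},\qquad \hat u_i=\frac{e_{10}-2\sqrt2\,y\,e_{02}}{\sqrt{1+8y^2}} . \tag{12}
$$

Each half-line of $y$ is mapped diffeomorphically onto the $x$ axis. The branch $py>0$ is the lowest mode, and $py<0$ is the second mode. In the basis $(e_{20},e_{12},e_{04})$,

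$$
N_2=\begin{pmatrix}2y-\frac14&\frac{3\sqrt2}{16}&\frac{\sqrt6}{32}\\ \frac{3\sqrt2}{16}&y-\frac38+\frac1{8y}&\frac{5\sqrt3}{32}\\ \frac{\sqrt6}{32}&\frac{5\sqrt3}{32}&\frac3{64}+\frac1{4y}\end{pmatrix}, \tag{13}
$$

$$
8192\,y^2\det N_2=768y^4+2464y^3-1685y^2+542y-64 .
$$

This quartic has positive derivative for $y>0$, because $7392y^2-3370y+542$ has negative discriminant. It therefore has one positive root. Descartes' rule gives one negative root. Both are simple:

$$
(y_+,x_+)\approx(0.2109,\,0.6317),\qquad (y_-,x_-)\approx(-3.8307,\,4.0480). \tag{14}
$$

No resonance can escape to $|x|=\infty$ as $p\to0$. In that limit the off-diagonal entries move the eigenvalues by $O(1/|x|)$, so one eigenvalue of $N_2$ tends to $3/64$ or $-1/4$ and the others diverge. For bounded $x$, each simple root continues to exactly one resonance by the implicit function theorem.

*In the regime (2), the lowest mode therefore has exactly three geometric resonances:*

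$$
\lambda_{\rm pr}=\frac12+O(p^2),\qquad \lambda_{\rm sp}=1+\frac{x_\pm}2p+O(p^2),\qquad \lambda_{\rm ob}=2+\frac{\sqrt2}{16}p+O(p^2), \tag{15}
$$

*where the sign is that of $p$.* The other root in (14) is a resonance of the second mode. For $p>0$ this is the breathing mode, which thus generates a resonant second harmonic at $\lambda\approx1+2.024p$.

### 3.2. Higher harmonics

Section 5 requires that no frequency equals $3\omega_i$ or $4\omega_i$. It suffices to show that $N_3$ and $N_4$ are invertible.

At $\lambda_{\rm pr}$ we have $\det N_3=\frac{103}{512}\cdot\frac18-\frac{245}{8192}=-\frac{39}{8192}$. The last term of (9) vanishes for $\ell=4$, so $N_4$ is twice a Gram matrix and is positive definite.

At $\lambda_{\rm ob}$ we have $\det N_3=\frac38\cdot\frac12-\frac1{32}\ne0$. The diagonal of $N_4$ is $-(29,38,13)/64$, and its entries 12, 13 and 23 are $15\sqrt2/128$, $\sqrt6/128$ and $5\sqrt3/64$. It is strictly diagonally dominant.

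Near $\lambda=1$ we have $N_\ell=2G+\mathrm{diag}(d_s)$, with $d_s=sx+\ell y-1$ and the Gram matrix $G_{ss'}=R_{\ell-s,\ell-s'}I_{2s,2s'}$, for $0\le s,s'\le\ell$.

For $y_+$, only $d_0$ is negative. The Cauchy-Schwarz inequality gives $2G\ge vv^T$ with $v_s=\sqrt{2/G_{00}}\,G_{0s}$. Thus $N_\ell$ is positive definite if $1+\sum_sv_s^2/d_s<0$. Since $R_{\ell,\ell-s}\le R_{\ell\ell}$ and $\sum_{s\ge1}I_{0,2s}^2=2/\sqrt3-1<0.155$,

$$
1+\sum_s\frac{v_s^2}{d_s}\le1+2R_{\ell\ell}\left(\frac1{d_0}+\frac{0.155}{d_1}\right).
$$

The right-hand side is below $-0.3$ for $\ell=3$ and below $-2$ for $\ell=4$.

For $y_-$, we have $\mathrm{tr}\,G<1$ and $d_s<-4$ for $s<\ell$, so the leading $\ell\times\ell$ block is negative definite. The last diagonal entry exceeds $0.1$ for both values of $\ell$. The Schur complement is then positive, and $N_\ell$ is invertible.

### 3.3. Beyond weak interactions

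We now take $k=0$, fix $\lambda\le1$ and let $p$ range over all positive values. We use three results of reference [11]. The positive ground state is unique, and it is log-concave. After TF rescaling, its energy and density converge to their TF values as $p\to\infty$, the density in $L^2$.

The $\omega_j^2$ are the min-max values of $(L_-f\varphi,L_+L_-f\varphi)/(f\varphi,L_-f\varphi)$ over functions $f$ modulo constants. This quotient equals $E''[f]/\int\varphi^2|\nabla f|^2$, where $E''$ is the second derivative of the energy when the density is transported by $\mathbf r\mapsto\mathbf r+t\nabla f$.

Let $J=\nabla^2f$ be the Hessian, and put $\mathbf h=\nabla\ln\varphi^2$. The transport replaces $\mathbf h$ by $(1+tJ)^{-1}[\mathbf h-\nabla\ln\det(1+tJ)]$. The kinetic energy $\frac18\int\varphi^2|\mathbf h|^2$ therefore has second derivative

$$
\tfrac14\int\varphi^2\left(3|J\mathbf h|^2+4J\mathbf h\cdot\nabla\Delta f+|\nabla\Delta f|^2+\mathbf h\cdot\nabla\,\mathrm{tr}J^2\right).
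$$

Integrating by parts and adding the trap and interaction terms, we get

$$
E''=\int\left\{\varphi^2\nabla f\cdot\nabla^2V\,\nabla f+P\left[(\Delta f)^2+\mathrm{tr}J^2\right]+3\,\mathrm{tr}(QJ^2)+\tfrac14\varphi^2|\nabla J|^2\right\}. \tag{16}
$$

Here $P=g_2\varphi^4/2$, and $Q=-\frac14\varphi^2\nabla^2\ln\varphi^2$ is non-negative by log-concavity.

The stationary GP equation says that $\Pi=P\,\mathbb 1+Q$ obeys $\nabla\cdot\Pi=-\varphi^2\nabla V$. By symmetry, $\partial_lf=r_l\xi_l$ with $\xi_l$ smooth. For compactly supported $f$, which form a core,

$$
\int\mathrm{tr}(\Pi J^2)=\sum_l\int\left[r_l^2\nabla\xi_l\cdot\Pi\nabla\xi_l+\nabla(r_l\xi_l^2)\cdot\Pi\nabla r_l\right]\ge\int\varphi^2\nabla f\cdot\nabla^2V\,\nabla f .
$$

Inserting this in (16) yields

$$
\omega_1^2\ge2\lambda^2\qquad\text{for all }p\ge0. \tag{17}
$$

For upper bounds at large $p$ we take $f$ polynomial and rescale lengths by $p^{1/5}$. The kinetic term acquires the factor $\hbar_*^2=p^{-4/5}$, and the coupling becomes $g=(2\pi)^{3/2}$. Multiplying the stationary equation by $w\varphi$, with $w=(1+|\mathbf r|^2)^s$, gives

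$$
\tfrac12\hbar_*^2\int w|\nabla\varphi|^2+\int w\varphi^2(V+g\varphi^2-\mu)=\tfrac14\hbar_*^2\int\varphi^2\Delta w .
$$

This bounds every moment of $\varphi^2$ and $\varphi^4$ uniformly, so all of them converge to their TF values. The second integral then tends to zero, and hence so does the first term.

Since $Q=\hbar_*^2(\nabla\varphi\otimes\nabla\varphi-\frac14\nabla^2\varphi^2)$, the last two terms of (16) vanish in the limit. The others give $g\int[\nabla\cdot(\varphi_{\rm TF}^2\nabla f)]^2$. The limiting quotient is thus that of Stringari's operator $\mathcal S=\nabla V\cdot\nabla-(\mu-V)\Delta$ [12].

This operator is block triangular in the polynomial degree. Its blocks on $(\rho^2,z^2)$ and $(\rho^4,\rho^2z^2,z^4)$ are

$$
\mathcal S_2=\begin{pmatrix}4&1\\2\lambda^2&3\lambda^2\end{pmatrix},\qquad
\mathcal S_4=\begin{pmatrix}12&1&0\\8\lambda^2&4+3\lambda^2&6\\0&2\lambda^2&10\lambda^2\end{pmatrix}.
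$$

The lower eigenvalue of $\mathcal S_2$ is below $3\lambda^2$, and

$$
\det(\mathcal S_2-8\lambda^2)=2\lambda^2(20\lambda^2-11),\qquad
\det(\mathcal S_4-8\lambda^2)=-(12-8\lambda^2)(4\lambda^2+10\lambda^4)-16\lambda^4<0 .
$$

So at least two eigenvalues lie below $8\lambda^2$, and at least three if $\lambda^2>11/20$. By min-max and (17), large $p$ gives $\omega_2<2\omega_1$, and also $\omega_3<2\omega_1$ in the second case.

For small $p>0$, equation (8) gives $\omega_2>2\omega_1$ if $\lambda<1/2$, and $\omega_3>2\omega_1$ if $1/2<\lambda<1$. The latter also holds at $\lambda=1$, where $y=1/2$ and (13) has the eigenvalues $1/8$, $9/16$ and $63/64$. Since $L_+>0$, the ground state and the frequencies are continuous in $p$.

*Hence, for $k=0$ and every*

$$
\lambda\in\left(0,\tfrac12\right)\cup\left(\sqrt{11/20},\,1\right], \tag{18}
$$

*some $p>0$ makes a Bogoliubov frequency exactly equal to $2\omega_1$.*

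## 4. Resonant Mode Coupling

### 4.1. Oblate and nearly spherical traps

We return to the regime (2). The null vector of (11) is $(1,\sqrt2)/\sqrt3$, so (5)–(7) give

$$
\kappa_{\rm ob}=\frac a{\sqrt3}\left(\langle L_1^2L_2\rangle+\sqrt2R_{11}I_{02}\right)+O(p^2)=\frac p{\sqrt6}+O(p^2). \tag{19}
$$

Near $\lambda=1$, the components of $g_2\varphi_0\hat u_i^2$ in the basis of (13) are

$$
\frac a{1+8y^2}\left(\frac{1-3y+3y^2}4,\ \frac{\sqrt2(1-12y-2y^2)}{16},\ \frac{\sqrt6(1-10y+6y^2)}{32}\right).
$$

The null vectors of (13) are approximately $(0.828,-0.557,0.071)$ for $y_+$ and $(0.012,0.064,0.998)$ for $y_-$. Up to $O(p^2)$, the scalar products are

$$
\kappa_+\approx0.132\,p,\qquad \kappa_-\approx0.084\,p. \tag{20}
$$

### 4.2. Selection rule in the prolate trap

The null vector of (10) is $\hat u_j=\sqrt{32/35}\,e_{04}-\sqrt{3/35}\,e_{10}$. The components of $g_2\varphi_0e_{02}^2$ along $e_{04}$ and $e_{10}$ are $3\sqrt6a/128$ and $3a/16$. Their scalar product with $\hat u_j$ is zero.

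This cancellation comes from the separation of the centre-of-mass motion, that is, from Kohn's theorem [13]. The same symmetry determines the next order. To use it, we now also admit functions odd in $z$.

Set $\lambda=1/2$, and let $A$ be the axial lowering operator. Consider an energy $(\psi,H_0\psi)+Z$, where $Z$ is a real, phase-invariant polynomial of degree at most three in each of $\psi$ and $\bar\psi$. Assume that $Z$ is invariant under $e^{-itH_0}$ and under all displacements $\exp(\zeta A^\dagger-\bar\zeta A)$.

The first invariance makes $\varphi_0$ stationary, with some chemical potential shift $\mu'$. It also excludes terms $\chi\chi$, so that $\mathcal H_2=(\chi,M\chi)$. Treating $\psi$ and $\bar\psi$ as independent, define

$$
F(\psi)=\frac{\partial Z}{\partial\bar\psi}\Big|_{\bar\psi=\varphi_0}-\mu'\psi .
$$

The part of $\mathcal H$ linear in $\bar\chi$ is then $(\chi,H_0\chi+F(\varphi_0+\chi))$.

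Displacement invariance gives $\int Z_\psi A^\dagger\psi=\int Z_{\bar\psi}A\bar\psi$. We differentiate with respect to $\bar\psi$ and use $A\varphi_0=0$ to obtain

$$
F'(\psi)A^\dagger\psi=A^\dagger F(\psi). \tag{21}
$$

Insert $\psi=\sum_nc_nA^{\dagger n}\varphi_0/n!$ with $c_0=1$, and expand $F=\sum_nF_nA^{\dagger n}\varphi_0/n!+F_Be_{10}+\dots$. If $c_n$ is assigned weight $n$, invariance under $e^{-itH_0}$ gives $F_n$ weight $n$ and $F_B$ weight four. Equation (21) becomes

$$
\mathcal DF_n=nF_{n-1},\qquad \mathcal DF_B=0,\qquad \mathcal D=\sum_nnc_{n-1}\frac\partial{\partial c_n}.
$$

We have $F_0=0$, and the degree bound excludes the monomial $c_1^4$. Solving successively, we find $F_1=0$ and

$$
\begin{aligned}
F_2&=\nu_2(c_2-c_1^2),\\
F_3&=\nu_3c_3+3(\nu_2-\nu_3)c_1c_2+(2\nu_3-3\nu_2)c_1^3,\\
F_4&=\nu_4c_4+4(\nu_3-\nu_4)c_1c_3+(3\nu_4-8\nu_3+6\nu_2)c_2^2+(4\nu_3-6\nu_2)c_1^2c_2,\\
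F_B&=W(c_4-4c_1c_3+3c_2^2).
\end{aligned}
$$

The linear terms identify the constants. The modes $e_{02}$ and $e_{03}$ have frequencies $\Omega_n=n/2+\nu_n$, and $(M-2\Omega_2)e_{04}=(\nu_4-2\nu_2)e_{04}+\sqrt{24}\,We_{10}$.

For $\chi=\alpha e_{02}$ we have $c_2^2=2\alpha^2$. The coefficient of $\alpha^2$ in $F$ is therefore

$$
\sqrt{3/2}\,(M-2\Omega_2)e_{04}+\sqrt{8/3}\,(3\Omega_2-2\Omega_3)e_{04}.
$$

Projecting on the resonant mode gives

$$
\kappa=(\hat u_j,e_{04})\left[\sqrt{3/2}\;\delta+\sqrt{8/3}\,(3\Omega_2-2\Omega_3)\right]. \tag{22}
$$

At resonance, the nonlinear coupling is thus fixed by the linear modes and their frequencies.

To apply (22) to the GP equation we use averaging over a periodic linear flow [14]. We work in $X=D((1+H_0)^{3/2})$. This is a Banach algebra on which $e^{-itH_0}$ is isometric and, for $\lambda=1/2$, has period $4\pi$.

Let $Y$ be a polynomial with a bounded vector field on $X$, put $Y_t=Y\circ e^{-itH_0}$, and let $Y_{\rm av}$ be its time average. The canonical transformation generated by $(4\pi)^{-1}\int_0^{4\pi}t(Y_t-Y_{\rm av})dt$ replaces $Y$ by $Y_{\rm av}$ at leading order. For $b=0$, two such steps turn the energy into

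$$
(\psi,H_0\psi)+aZ_4+a^2Z_6+O(a^3).
$$

Here $Z_4$ is quartic, $Z_6$ is sextic, and the remainder has an analytic vector field of size $O(a^3)$ on a fixed ball of $X$. The term $Z_6$ is the mean-field counterpart of the effective three-body interaction of reference [15].

The contact energy is invariant under displacements. Conjugation by $e^{-itH_0}$ maps displacements to displacements, and Poisson brackets preserve the invariance. Hence $Z=aZ_4+a^2Z_6$ satisfies our assumptions.

Two corrections arise on returning to the original variables:

- The remainder changes the eigenvectors by $O(a^2)$, since the gap within the cluster is of order $a$. As $\mathcal H_3=O(a)$, it changes $\kappa$ by $O(a^3)$.
- The linear part of the transformation maps modes to modes. Its quadratic part adds to $\mathcal H_3$ the bracket of $\mathcal H_2$ with a cubic polynomial of size $O(a)$. This changes $\kappa$ by $O(a\delta)=O(a^3)$.

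So (22) holds for the GP equation at $x=b=0$, with error $O(a^3)$.

It also holds at first order for all small $x$ and $b/a$. Indeed, the averaged three-body term satisfies our assumptions, and the shift $(\lambda-\frac12)n$ drops out of both $(M-2\Omega_2)e_{04}$ and $3\Omega_2-2\Omega_3$. The difference between the two sides of (22) is therefore $a^2$ times an analytic function of $(a,x,b/a)$ that vanishes at the origin. At $\lambda_{\rm pr}$ all three arguments are $O(p)$ and $\delta=0$, so

$$
\kappa_{\rm pr}=\frac{16}{\sqrt{105}}(3\Omega_2-2\Omega_3)+O(p^3). \tag{23}
$$

### 4.3. Residual coupling in the prolate trap

We have $I_{22}=3/8$ and $I_{33}=5/16$. The corresponding averages with weight $\varphi_0^6$ are $1/3$ and $7/27$. By (5), the first-order shifts of $\Omega_2$ and $\Omega_3$ are $-a/4$ and $-3a/8-2b/9$. They contribute $4b/9$ to $3\Omega_2-2\Omega_3$.

The first correction to $\varphi$ is $-a\sum'2^{-m}I_{j0}\,e_{mj}/(2m+j/2)$. Second-order perturbation theory for the Bogoliubov equations then gives

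$$
\Omega_n^{(2)}=-a^2{\sum_{m,j}}'\frac{4^{-m}T_n(j)}{2m+j/2},\qquad
T_n(j)=4\langle h_jh_n^2\rangle I_{j0}-3I_{j0}^2+4I_{j+n,n}^2+I_{j-n,n}^2 . \tag{24}
$$

The sum runs over $m\ge0$ and even $j$, omitting $(0,0)$. Quantities with a negative index vanish. The four terms come from the changes in $\varphi$, $\mu$, $u$ and $v$, respectively.

The identity $h_n^2=\sum_l\binom nl\mathrm{He}_{2l}/l!$ and equation (6) give

$$
\langle h_jh_n^2\rangle=I_{j0}\sum_{l=0}^n\binom nl\frac{(j+1)(j+3)\cdots(j+2l-1)}{(-2)^l\,l!}.
$$

We find $T_1=0$, as Kohn's theorem requires. Next, $T_2(-2)=1/2$ and $T_3(-2)=3/8$, while for $j\ge0$

$$
T_2=\frac{I_{j0}^2}8\left(9j^2-15j-7-\frac1{j+2}\right),\qquad
T_3=\frac{3I_{j0}^2}{32}\left(j^3+4j^2-12j-14-\frac1{j+2}\right).
$$

Thus $3\Omega_2^{(2)}-2\Omega_3^{(2)}=\frac3{16}a^2S$, where

$$
S={\sum_{m,j}}'\frac{4^{-m}t_j}{2m+j/2},\qquad t_{-2}=-4,\qquad t_j=I_{j0}^2\left(j^3-14j^2+18j+\frac1{j+2}\right)\quad(j\ge0).
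$$

With $s=\sqrt{1-u/4}$ we have $\sum_jI_{j0}^2u^{j/2}=1/s$. Differentiating and integrating this series gives

$$
\sum_jt_ju^{j/2}=\frac{(1-s^2)(15-54s^2+33s^4)}{s^7}-\frac{4s}u .
$$

The $m=0$ part of the last term contributes to $S$ the amount

$$
4+\sum_{j\ge2}\frac{2I_{j0}^2}{j(j+2)}=\frac12+2\sqrt3+\ln(8-4\sqrt3).
$$

All remaining denominators are positive. Writing them as $1/E=\int_0^1u^{E-1}du$ and summing over $m$ gives

$$
2\int_{\sqrt3/2}^1\left[-\frac5{s^6}+\frac{14}{3s^4}+\frac{73}{9s^2}-\frac{16}{2s^2-1}+\frac{16}{9(2s^2-3)}\right]ds .
$$

Together these yield

$$
S=-\frac{101}6+\frac{1070\sqrt3}{81}+\ln(8-4\sqrt3)-16\sqrt2\left(1+\frac{\sqrt3}{27}\right)\ln\frac{\sqrt3+\sqrt2}{1+\sqrt2}\approx-0.26095 .
$$

Inserting $a^2=p^2/2$ and $b=3k/8$ in (23), *we obtain the prolate coupling*

$$
\boxed{\ \kappa_{\rm pr}=\frac8{3\sqrt{105}}\left(k-Cp^2\right)+O(p^3),\qquad C=-\frac9{16}S\approx0.1468.\ } \tag{25}
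$$

The ratio $\kappa_{\rm pr}/p^2$ is analytic in $p$ and $k/p^2$. By the implicit function theorem, the coupling vanishes exactly on a curve $k=Cp^2+O(p^3)$, and nowhere else in the regime (2).

### 4.4. Comparison with variational results

To first order in $p$, the variational frequencies of reference [8] are $2$ and $2\lambda-a/4$.

For the variational couplings, write the Gaussian widths as $u_\rho^2=|1-\zeta_\rho|^2/(1-|\zeta_\rho|^2)$ and $\lambda u_z^2=|1-\zeta_z|^2/(1-|\zeta_z|^2)$. Up to cubic corrections, the ideal-gas mode amplitudes are $\zeta_\rho$ and $\zeta_z/\sqrt2$. Expanding the interaction energy $p/(2u_\rho^2u_z)$ gives the last column of table 1.

**Table 1.** Resonances of the lowest mode for weak interactions. Errors are $O(p^2)$, except in the prolate GP coupling, where the error is $O(p^3)$.

| Trap | $\lambda$, GP | $\kappa$, GP | $\lambda$, Gaussian | $\kappa$, Gaussian |
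|---|---|---|---|---|
| Prolate | $1/2$ | $0.260\,(k-0.1468p^2)$ | $1/2+\sqrt2p/16$ | $3\sqrt2p/16$ |
| Nearly spherical, $p>0$ | $1+0.316p$ | $0.132p$ | absent | absent |
| Nearly spherical, $p<0$ | $1+2.024p$ | $0.084p$ | absent | absent |
| Oblate | $2+\sqrt2p/16$ | $p/\sqrt6$ | $2+\sqrt2p/8$ | $p/2$ |

Every interaction-induced term differs at leading order. For $k=0$, the ansatz overestimates the prolate coupling by a factor of about $6.9/|p|$. The mode that is actually resonant there has a breathing weight of only $3/35$.

For $k=0$ and $p\ge0$, the variational frequencies also obey $\omega_B\ge2$ and $\omega_Q\le2\lambda$, as well as $\omega_B^2\le5$ and $\omega_Q^2\ge2$ at $\lambda=1$. They therefore allow no resonance for $\lambda<1/2$ or $\lambda=1$, in contrast to (18).

## 5. Shifts in Frequencies of Collective Modes

We now justify the two-mode model of references [4, 5] with an error bound. Fix $p$ and $k$, and assume the following at some $\lambda_*$:

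- $\mathcal H_2$ is positive definite.
- $\omega_j=2\omega_i$, and both frequencies are simple.
- No frequency equals $3\omega_i$ or $4\omega_i$.

The interactions need not be weak. Subsections 3.1 and 3.2 verify these conditions for every resonance in table 1 and for the resonance of the second mode.

For $\lambda$ near $\lambda_*$, let $\chi_1=\alpha u_i+\bar\alpha v_i+\beta u_j+\bar\beta v_j$, where

$$
i\dot\alpha=\omega_i\alpha+2\kappa\bar\alpha\beta,\qquad i\dot\beta=\omega_j\beta+\kappa\alpha^2. \tag{26}
$$

These equations conserve $\varepsilon^2=|\alpha|^2+2|\beta|^2$.

The exact equation has the form $\dot\chi=\mathcal L\chi+B(\chi,\chi)+O(\|\chi\|_X^3)$, with a nonlinearity that is analytic near zero in $X$. The group $e^{t\mathcal L}$ conserves $\mathcal H_2(\mathcal L\chi)$, which is equivalent to $\|\chi\|_X^2$. It is therefore bounded on $X$ uniformly in time.

The term $B(\chi_1,\chi_1)$ is a finite sum of quadratic monomials times fixed vectors. Their free frequencies $\nu$ are $0$, $\pm(\omega_j-\omega_i)$, $\pm2\omega_i$, $\pm(\omega_i+\omega_j)$ and $\pm2\omega_j$. The spectrum of $i\mathcal L$ is the discrete set $\{\pm\omega_l\}$.

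By assumption, the only small denominators pair $\bar\alpha\beta$ with mode $i$ and $\alpha^2$ with mode $j$, together with their conjugates. These are exactly the terms kept in (26). On all other components, $(-i\nu-\mathcal L)^{-1}$ is bounded uniformly for $\lambda$ near $\lambda_*$. Applying it term by term defines a correction $\chi_2=O(\varepsilon^2)$ such that $\chi_1+\chi_2$ solves the exact equation up to $O(\varepsilon^3)$ at all times.

Let $\chi$ be the exact solution with $\chi(0)=\chi_1(0)$, and put $r=\|\chi-\chi_1-\chi_2\|_X$. While $r\le\varepsilon$, Duhamel's formula gives

$$
r(t)\le c\varepsilon^2+c\int_0^t(\varepsilon r+\varepsilon^3)\,dt' .
$$

Gronwall's inequality then shows that, *for small $\varepsilon$,*

$$
\|\chi(t)-\chi_1(t)\|_X\le c'\varepsilon^2e^{c'\varepsilon|t|} \tag{27}
$$

*as long as the right-hand side is at most $\varepsilon$.* The constant depends on $p$ and $k$, but is uniform in $\lambda$ across the resonance. The bound covers times of order $\varepsilon^{-1}\ln(1/\varepsilon)$. It also controls the condensate widths, whose squares are bounded quadratic forms on $X$.

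It remains to solve (26), following reference [3]. Suppose that $\kappa\ne0$ and that only the lower mode is excited initially. The conserved quantity $\delta|\beta|^2+2\kappa\,\mathrm{Re}(\alpha^2\bar\beta)$ is then zero. The converted fraction $\eta=2|\beta|^2/\varepsilon^2$ obeys

$$
\dot\eta^2=4\Gamma^2\eta(1-\eta)^2-\delta^2\eta^2,\qquad \Gamma=\sqrt2\,|\kappa|\,\varepsilon .
$$

Define $q\in(0,1]$ by $q^{-1}-q=|\delta|/(2\Gamma)$. With $q^2$ as the elliptic modulus, the solution is

$$
\eta(t)=q^2\,\mathrm{sn}^2(\Gamma t/q;\,q^2). \tag{28}
$$

For $\delta\neq0$, its period is $\tau=2qK(q^2)/\Gamma$, where $K$ is the complete elliptic integral. By the conservation law, $\beta$ rotates at the frequency $2\omega_i+\delta/2$ between its zeros, and $\alpha$ rotates at $\omega_i-\delta|\beta|^2/|\alpha|^2$. Between two successive zeros of $\beta$, the phase of $\kappa\alpha^2\bar\beta$ advances by $\pi\,\mathrm{sgn}\,\delta$.

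The mean frequency shift of the lower mode is therefore

$$
\Delta\omega_i=\frac\delta4-\mathrm{sgn}(\delta)\frac{\pi\Gamma}{4qK(q^2)},\qquad |\Delta\omega_i|\le\frac{q\Gamma}2\le\frac{|\kappa|\varepsilon}{\sqrt2}. \tag{29}
$$

The bound uses $K\ge\pi/2$ and the fact that $\Delta\omega_i$ and $\delta$ have opposite signs.

For $|\delta|\gg\Gamma$, equation (29) reduces to $-2\kappa^2\varepsilon^2/\delta$, a pole of the type found in references [1, 8]. Through the resonance it stays bounded, and it tends to zero at $\delta=0$.

At exact resonance $\eta=\tanh^2\Gamma t$. By (27), the GP solution comes arbitrarily close to complete conversion as $\varepsilon\to0$. Starting this solution at a large negative time shows that the upper mode, given a small seed of suitable phase, converts into the lower one in the same way.

## 6. Conclusions

We have classified the second-harmonic resonances of the lowest symmetric mode of a weakly interacting condensate in the full GP theory. There are three, at the positions (15), with the couplings (19), (20) and (25). The nearly spherical resonance has no counterpart in the Gaussian theory. The prolate one is weaker than predicted by a full power of $p$. Three-body forces enter its coupling at leading order and cancel it at $k\approx0.1468p^2$.

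We have also shown that whole intervals of aspect ratios meet the resonance condition at finite interaction strength. Near each resonance in table 1, the GP dynamics follows the two-mode solution with a controlled error and a bounded frequency shift.

The thresholds on $p$ and $\varepsilon$ have not been made explicit. For the traps in (18) we have proved frequency matching, but not that the coupling is non-zero. Following the couplings from weak interactions to the TF limit remains open.
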